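\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\frag}{\mathrm{frag}}
\newcommand{\wmin}{w_{\mathrm{min}}}
\newcommand{\wmax}{w_{\mathrm{max}}}
\newcommand{\Greedy}{\texttt{GreedyCycles}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}\hspace{0.5em}}{\qed\vspace{2ex}}

\begin{document}

\title{\bf On Greedy Resilient Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ausiello, Franciosa, Italiano and Ribichini proved that a spanner of a weighted graph can be made resilient to edge failures by adding $O(Wn^{3/2})$ edges, in $O(mn+n^2\log n)$ time, where $W$ is the ratio of the largest to the smallest edge weight. We give a short proof of this theorem. It suffices to add shortest cycles greedily, lightest first, breaking ties arbitrarily, and the only extremal tool required is the Moore bound. For resilience $\sigma\ge 2k-1$ the same proof gives $O(k^2Wn^{1+1/k})$ added edges, which answers a question of those authors.
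\end{abstract}

\section{Introduction}

A spanner is a sparse substitute for a graph in which distances remain approximately correct. Formally, a spanning subgraph $S$ of $G$ is a \emph{$t$-spanner} if $d_S(x,y)\le t\cdot d_G(x,y)$ for all vertices $x,y$. For unweighted $G$, it is an \emph{$(\alpha,\beta)$-spanner} if $d_S(x,y)\le\alpha\cdot d_G(x,y)+\beta$. Every weighted graph with $n$ vertices and $m$ edges has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS}, and one with $O(kn^{1+1/k})$ edges can be found deterministically in $O(km)$ time~\cite{RTZ}.

The loss of an edge may do much more damage to a spanner than to the graph itself. To measure this, Ausiello et al.~\cite{AFIR} defined the \emph{fragility} of an edge $e$ in a graph $H$ as
$$\frag_H(e)=\max_{x\ne y}\frac{d_{H\setminus e}(x,y)}{d_H(x,y)}\ ,$$
and called a spanner $R$ of $G$ \emph{$\sigma$-resilient} if $\frag_R(e)\le\max\{\sigma,\frag_G(e)\}$ for all $e\in R$. Suppose that the weights lie in $[\wmin,\wmax]$, with $\wmin>0$, and put $W=\wmax/\wmin$. Their main theorem states that, for $\sigma\ge t\ge3$, any $t$-spanner can be made $\sigma$-resilient by adding $O(Wn^{3/2})$ edges, in $O(mn+n^2\log n)$ time. They asked whether fewer edges suffice for $\sigma>3$. Their bound is the one recorded in the survey~\cite{survey}, and we know of no later proof or improvement.

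The construction in~\cite{AFIR} adds a shortest cycle through each edge that is too fragile. Since these cycles may be long, most of the proof is spent on making them overlap. Ties between paths are broken so as to obtain a ``parsimonious'' sequence of cycles, a property verified by a case analysis of how two cycles can meet. The union of such a sequence is bounded through the K\H{o}v\'ari--S\'os--Tur\'an theorem, and three ranges of fragility are then counted separately.

\vspace{0.3cm}
\noindent\textbf{Our contribution.}
We show that overlaps need not be analyzed at all. If the cycles are taken lightest first, and an edge is skipped when it already lies on a chosen cycle, then even the \emph{sum} of the sizes of the chosen cycles is small.

\begin{theorem}\label{th:main}
Let $S$ be a $t$-spanner of $G$, let $k\ge1$ be an integer, and let $\sigma\ge\max\{t,2k-1\}$. A $\sigma$-resilient $t$-spanner $R\supseteq S$ with $O(k^2Wn^{1+1/k})$ edges outside $S$ can be computed deterministically in $O(mn+n^2\log n)$ time. The same holds for $(\alpha,\beta)$-spanners of unweighted graphs, when $\sigma\ge\max\{\alpha+\beta,2k-1\}$.
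\end{theorem}

The case $k=2$ is the theorem of~\cite{AFIR}. Larger values of $k$ need no further argument, and improve the bound for $\sigma\ge5$ (see Table~\ref{ta:bounds}). For constant $k$ and $W$, starting from the spanner of~\cite{RTZ} gives a $(2k-1)$-resilient $(2k-1)$-spanner with $O(n^{1+1/k})$ edges in total. Under Erd\H{o}s's girth conjecture this size is optimal even without resilience.

\begin{table}[h]
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Resilience & Ausiello et al.~\cite{AFIR} & Theorem~\ref{th:main}\\
\hline\hline
$\sigma\ge3$ & $O(n^{3/2})$ & $O(n^{3/2})$\\
\hline
$\sigma\ge2k-1$, fixed $k\ge3$ & $O(n^{3/2})$ & $O(n^{1+1/k})$\\
\hline
$\sigma\ge\log n$ & $O(n^{3/2})$ & $O(n\log^2n)$\\
\hline
\end{tabular}
\caption{Edges added to a $t$-spanner, $t\le\sigma$, when $W=O(1)$.}\label{ta:bounds}
\end{center}
\end{table}

Every step in the proof of Theorem~\ref{th:main} is given in full, but several ingredients come from earlier work. The reduction to shortest cycles, and the observation that fragile edges form a graph of large girth, are from~\cite{AFIR}. Eppstein, McCarthy and Parrish~\cite{EMP} use the same greedy rule to compute rooted cycle bases, and Rizzi~\cite{Rizzi} uses girth estimates to bound the length of cycle bases. Lemma~\ref{le:tree} is a variant of the girth bound for sparse graphs of Bollob\'as and Szemer\'edi~\cite{BS}. We prove it by cutting a tree traversal into blocks, as in Chandra et al.~\cite{CDNS} and Parter and Yogev~\cite{PY}. Finding shortest cycles in shortest path trees goes back to Horton~\cite{Horton}, and is also done in~\cite{AFIR}. The new step is Theorem~\ref{th:size}, whose proof bounds each greedy cycle in terms of the number of cycles chosen after it.

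Section~\ref{se:prelim} fixes notation and recalls two basic facts. Section~\ref{se:greedy} describes the algorithm and proves its correctness, Section~\ref{se:size} bounds the size of its output, and Section~\ref{se:time} bounds its running time. Section~\ref{se:conclusions} closes with some comments on large weights.

\section{Preliminaries}\label{se:prelim}

The graph $G$ is simple and undirected. We assume that it is connected, since components can be treated one at a time; its spanners are then connected too. A cycle $C$ has $|C|$ edges and weight $w(C)$. For an edge $e$ of a graph $H$, let $c_H(e)$ be the least weight of a cycle of $H$ through $e$, with $c_H(e)=\infty$ if $e$ is a bridge. As in~\cite{AFIR}, a cycle attaining this minimum is a \emph{short cycle for} $e$. Adding edges to $H$ cannot increase $c_H(e)$.

\begin{lemma}\label{le:frag}
For each edge $e$ of a connected graph $H$, $\frag_H(e)=\max\{1,\ c_H(e)/w(e)-1\}$.
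\end{lemma}
\begin{proof}
Let $e=(u,v)$, let $b=d_{H\setminus e}(u,v)=c_H(e)-w(e)$, and let $\rho=\max\{1,b/w(e)\}$. Since $d_H(u,v)=\min\{w(e),b\}$, the pair $u,v$ has ratio exactly $\rho$. No pair has a larger ratio, because replacing $e$ by a detour of weight $b$ multiplies the weight of a path by at most $\rho$.
\end{proof}

The second fact is the classical Moore bound. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{le:moore}
A multigraph with $N\ge1$ vertices and at least $2N^{1+1/k}$ edges has a cycle with at most $2k$ edges.
\end{lemma}
\begin{proof}
We may assume that the graph is simple. Let $D=N^{1/k}$, and repeatedly delete a vertex of degree less than $2D$. Fewer than $2ND$ edges are lost, so a subgraph of minimum degree at least $2D\ge D+1$ survives. Each of its vertices starts at least $2D^k>N$ non-backtracking walks of $k$ steps. Two of these walks end at the same vertex, and their union contains a cycle.
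\end{proof}

\section{Building $\sigma$-resilient spanners}

Fix $G$, $S$, $\sigma$ and $k$ as in Theorem~\ref{th:main}. That theorem follows from Theorems~\ref{th:correct}, \ref{th:size} and~\ref{th:time} below.

\subsection{A greedy algorithm}\label{se:greedy}

Algorithm \Greedy\ has three steps, in which all ties are broken arbitrarily.
\begin{enumerate}
\item Let $F$ be the set of edges $e\in S$ with $c_S(e)>(\sigma+1)\,w(e)$ that are not bridges of $G$.
\item Scan $F$ in nondecreasing order of $c_G(e)$. If $e$ lies on none of the cycles chosen so far, \emph{select} $e$ and choose a short cycle for $e$ in $G$.
\item Return the union $R$ of $S$ and the chosen cycles.
\end{enumerate}
Since $R\supseteq S$, the distance guarantees of $S$ also hold for $R$.

\begin{theorem}\label{th:correct}
The spanner $R$ is $\sigma$-resilient.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:frag}, it suffices that each $e=(u,v)\in R$ satisfy $c_R(e)\le\max\{(\sigma+1)w(e),\,c_G(e)\}$. If $e\notin S$, this holds because $d_S(u,v)\le\sigma w(e)$, for either kind of spanner. If $e\in S\setminus F$, it holds by the definition of $F$. If $e\in F$, then once $e$ has been scanned it lies on a chosen cycle, and all cycles chosen up to that point have weight at most $c_G(e)$.
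\end{proof}

\subsection{Bounding the size of the spanner}\label{se:size}

We first apply the Moore bound to a tree with some additional edges.

\begin{lemma}\label{le:tree}
Let $T$ be a spanning tree of $G$ and let $A$ be a set of $i$ edges of $G\setminus T$, with $1\le i\le2n^{1+1/k}$. Then $T\cup A$ has a cycle with at most $24kn/i^{k/(k+1)}$ edges.
\end{lemma}
\begin{proof}
This is clear for $i=1$. Otherwise let $N=\lfloor(i/2)^{k/(k+1)}\rfloor\ge1$, so that
$$i\ge2N^{1+1/k}\qquad\mbox{and}\qquad \tfrac14\, i^{k/(k+1)}\le N\le n\ .$$
A depth-first walk around $T$ takes fewer than $2n$ steps. Cut $[0,2n)$ into $N$ equal intervals, and group the vertices into $N$ blocks according to the interval containing the time of their first visit. Two vertices of the same block are joined in $T$ by a path with at most $2n/N$ edges.

View $A$ as a multigraph on the blocks. By Lemma~\ref{le:moore} it has a cycle with at most $2k$ edges. Joining consecutive edges of this cycle by tree paths gives a closed walk in $T\cup A$ with at most
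$$2k\,(1+2n/N)\le 6kn/N\le24kn/i^{k/(k+1)}$$
edges. The walk traverses some edge of $A$ exactly once, so it contains a cycle.
\end{proof}

\begin{theorem}\label{th:size}
The sizes of the chosen cycles sum to at most $48k(k+1)\,Wn^{1+1/k}$.
\end{theorem}
\begin{proof}
List the selected edges $e_1,\ldots,e_q$ and their cycles $C_1,\ldots,C_q$ in \emph{reverse} order of selection. Then $w(C_1)\ge\cdots\ge w(C_q)$, and $C_i$ contains none of $e_1,\ldots,e_{i-1}$.

If $F$ contained a cycle with at most $2k$ edges, its heaviest edge $e$ would satisfy $c_S(e)\le2k\,w(e)\le(\sigma+1)w(e)$, contrary to the definition of $F$. Hence $q\le|F|<2n^{1+1/k}$ by Lemma~\ref{le:moore}.

Delete $e_1,\ldots,e_q$ from $G$ in this order. When $e_i$ is deleted its cycle $C_i$ is still intact, so the graph stays connected. Thus $G$ has a spanning tree $T$ containing no selected edge.

Fix $i\le q$, and let $Z$ be the cycle of $T\cup\{e_1,\ldots,e_i\}$ given by Lemma~\ref{le:tree}. It passes through some $e_j$ with $j\le i$, and $C_j$ is a short cycle for $e_j$. Therefore
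\begin{equation}\label{eq:rank}
\wmin\,|C_i|\ \le\ w(C_i)\ \le\ w(C_j)\ \le\ w(Z)\ \le\ \wmax\cdot\frac{24kn}{i^{k/(k+1)}}\ .
\end{equation}
Summing over $i$, and using $q^{1/(k+1)}\le2n^{1/k}$, we get
$$\sum_{i=1}^q|C_i|\ \le\ 24kWn\int_0^q\frac{dx}{x^{k/(k+1)}}\ =\ 24k(k+1)\,Wn\,q^{1/(k+1)}\ \le\ 48k(k+1)\,Wn^{1+1/k}\ .$$
\end{proof}

\subsection{Computing the short cycles}\label{se:time}

Given a spanning tree, the \emph{fundamental cycle} of a non-tree edge consists of that edge and the tree path between its endpoints.

\begin{lemma}\label{le:horton}
Let $T_r$ be a shortest path tree of a connected graph $H$, rooted at $r$. Each non-bridge edge $e$ incident to $r$ has a short cycle that is a fundamental cycle of $T_r$.
\end{lemma}
\begin{proof}
A short cycle $C$ for $e$ is the sum modulo 2 of the fundamental cycles of its non-tree edges. So $e$ lies on the fundamental cycle $C'$ of some $(x,y)\in C$. The path $C\setminus(x,y)$ joins $x$ to $y$ through $r$. Its weight is thus at least $d_H(x,r)+d_H(r,y)\ge d_{T_r}(x,y)$, and $w(C')\le w(C)$ follows.
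\end{proof}

\begin{theorem}\label{th:time}
Algorithm \Greedy\ can be implemented in $O(mn+n^2\log n)$ time.
\end{theorem}
\begin{proof}
For each $H\in\{G,S\}$ and each root $r$, compute $T_r$ by Dijkstra's algorithm in $O(m+n\log n)$ time, and label every vertex other than $r$ with the first edge of its tree path from $r$. The fundamental cycle of a non-tree edge $(x,y)$ passes through $r$ exactly when $r\in\{x,y\}$ or the labels of $x$ and $y$ differ. In that case its weight is $d_H(r,x)+w(x,y)+d_H(r,y)$, and its two edges at $r$ are the two labels, with $(x,y)$ itself standing in for the label of $r$. One pass over the non-tree edges therefore finds the lightest fundamental cycle through each edge $e$ at $r$, if there is one. By Lemma~\ref{le:horton} this gives $c_H(e)$ and, unless $e$ is a bridge, a short cycle for $e$, which can be listed in $O(n)$ time.

Over all roots this takes $O(mn+n^2\log n)$ time. Sorting $F$ and marking the edges of the chosen cycles take a further $O(mn)$ time.
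\end{proof}

\section{Conclusions and further work}\label{se:conclusions}

We have seen that a plain greedy rule makes any spanner resilient, and that for constant $k$ and $W$ it stays within the classical size bound $O(n^{1+1/k})$.

The proof in~\cite{AFIR} also records two finer estimates, which are of interest when $W$ is close to $\sqrt n$ or larger. With $k=\lfloor(\sigma+1)/2\rfloor$, they are $O(n^{3/2}+Wn^{1+1/k}\log n)$ for $\sigma\ge5$, and $O(n^{3/2})$ for $\sigma\ge\log n$. Algorithm \Greedy\ attains these too, with the help of two published results that Theorem~\ref{th:main} does not need. First, shortest paths for all pairs can be chosen in $O(mn+n^2\log n)$ time so that any two of them meet in a path or not at all~\cite{HM}. Second, the union of any $p$ such paths has $O(n\sqrt p)$ edges~\cite{CE}. Form the trees $T_r$ from these paths. Each $C_i$ consists of two of them and one edge, so $C_1\cup\cdots\cup C_p$ has $O(n\sqrt p+p)$ edges. If $\sigma\ge\log n$ then $q=O(n)$, and $p=q$ gives the second estimate. For the first, take $p=\min\{q,n\}$. If $q>n$, the derivation of~(\ref{eq:rank}) at $i=n$, with $\lceil\log_2n\rceil$ in place of $k$ in Lemma~\ref{le:tree}, gives $w(C_n)=O(\wmax\log n)$. Each of the fewer than $2n^{1+1/k}$ remaining cycles thus has $O(W\log n)$ edges.

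We do not know the correct dependence on $W$, nor whether the factor $k^2$ in Theorem~\ref{th:main} can be removed.

\begin{thebibliography}{99}
\small

\bibitem{survey}
R.~Ahmed, G.~Bodwin, F.~Darabi Sahneh, K.~Hamm, M.~J.~Latifi Jebelli, S.~Kobourov, and R.~Spence.
Graph spanners: a tutorial review.
{\em Computer Science Review}, 37:100253, 2020. arXiv:1909.03152.

\bibitem{ADDJS}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
{\em Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{AFIR}
G.~Ausiello, P.~G.~Franciosa, G.~F.~Italiano, and A.~Ribichini.
On resilient graph spanners.
{\em Algorithmica}, 74(4):1363--1385, 2016. arXiv:1303.1559.

\bibitem{BS}
B.~Bollob\'as and E.~Szemer\'edi.
Girth of sparse graphs.
{\em J. Graph Theory}, 39(3):194--200, 2002.

\bibitem{CDNS}
B.~Chandra, G.~Das, G.~Narasimhan, and J.~Soares.
New sparseness results on graph spanners.
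In {\em Proc. 8th Symposium on Computational Geometry}, 1992.

\bibitem{CE}
D.~Coppersmith and M.~Elkin.
Sparse sourcewise and pairwise distance preservers.
{\em SIAM J. Discrete Math.}, 20(2):463--501, 2006.

\bibitem{EMP}
D.~Eppstein, J.~M.~McCarthy, and B.~E.~Parrish.
Rooted cycle bases.
In {\em Proc. WADS}, 2015. arXiv:1504.04931.

\bibitem{HM}
D.~Hartvigsen and R.~Mardon.
The all-pairs min cut problem and the minimum cycle basis problem on planar graphs.
{\em SIAM J. Discrete Math.}, 7(3):403--418, 1994.

\bibitem{Horton}
J.~D.~Horton.
A polynomial-time algorithm to find the shortest cycle basis of a graph.
{\em SIAM J. Comput.}, 16(2):358--366, 1987.

\bibitem{PY}
M.~Parter and E.~Yogev.
Low congestion cycle covers and their applications.
In {\em Proc. SODA}, 2019. arXiv:1812.04492.

\bibitem{Rizzi}
R.~Rizzi.
Minimum weakly fundamental cycle bases are hard to find.
{\em Algorithmica}, 53(3):402--424, 2009.

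\bibitem{RTZ}
L.~Roditty, M.~Thorup, and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In {\em Proc. ICALP}, 2005.

\end{thebibliography}

\end{document}
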